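# A short proof of the isotropic Giambelli and splitting formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamvakis's splitting formulas write a double Schubert polynomial of type C or D as a positive sum of products of Schur polynomials and one theta or eta polynomial. We prove them directly from the nilCoxeter definition, for both types at once. The main step is one residue computation, which evaluates a double theta or eta polynomial at an arbitrary element of the Weyl group.

## 1. Introduction

### Previous results

The splitting formulas (Theorem A below) are due to Tamvakis [T1] and extend the type A formula of [BKTY]. Substituting Chern classes into them gives the general symplectic and orthogonal degeneracy locus formulas [T1; T3, §5].

The hard part is the Giambelli formula (Theorem B), which says that Grassmannian Schubert polynomials are theta or eta polynomials. It has the following proofs.

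1. Buch, Kresch and Tamvakis [BKT1, BKT2] prove the single version from geometric Pieri rules.
2. Ikeda and Matsumura [IM] prove the double version in type C, conjectured by Wilson [W], using sums of Pfaffians, left divided differences and localization. The proofs in [TW] (type C) and [T2] (type D) start from Kazarian's Pfaffian formula for a point [Ka] and descend by a case analysis of left divided differences.
3. Anderson and Fulton [AF] resolve the degeneracy loci and push forward; see also [HIMN]. Parts of [AF], notably in type D, are disputed in [T4].
4. Tamvakis [T3] gives a proof without geometry. He derives Pfaffian formulas for the longest elements from known expansions of Stanley functions, reverse Schubert polynomials, flagged Schur duality and factorial $P$-functions. He then descends to the Grassmannian point classes and invokes the divided difference theorems of [TW, T2].

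For positivity, [T3] quotes the transition tree theorem of [T1], which rests on Billey's transition equations and termination argument [B1].

### What is new

The theorems are known; the contribution is a simpler proof. We compute the values of the raising operator expression at all Weyl group elements (Proposition 4). The answer is triangular, and Theorem B follows by interpolation. To my knowledge, this direct evaluation is new for non-maximal Grassmannians.

Each Grassmannian element is treated on its own. The proof needs no Pfaffian, longest-element formula, left divided difference, straightening law, Pieri rule or geometry. Type D adds just one pole, at the origin, and the correction terms in the eta polynomial cancel its residue.

We also prove the transition tree theorem in full, without classifying the Bruhat covers that change signs. The only results quoted are the commutation relations (2) and textbook facts about Coxeter groups and symmetric functions.

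Several ingredients are borrowed.

- Section 3 reproves standard material from [FS, FK, KK, AJS, B2, IMN].
- Identification by vanishing was used for maximal Grassmannians in [I, IN].
- Reading raising operators as Laurent series is classical; see [M, Ch. III] and [HIMN].
- The sum in Proposition 4 has the form suggested by the resolutions in [Ka, AF, D].
- Deducing transition from a Monk rule follows [LS, B1], and Section 6 follows [BKTY, T1].

## 2. Definitions and statements

### 2.1. Weyl groups

In type C, $W_n$ is the group of signed permutations $w=(w_1,\dots,w_n)$, with $w_{-i}=-w_i$. In type D it is the subgroup with an even number of negative entries among $w_1,\dots,w_n$. Put $W=\bigcup W_n$.

The simple reflections are $s_i=(i,i+1)$ for $i\ge1$, together with $s_0=(-1,2,\dots)$ in type C or $s_0=(-2,-1,3,\dots)$ in type D. Thus we write $0$ for the node called $\Box$ in [T3].

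Put $y_{-i}=-y_i$ and $z_{-i}=-z_i$. The positive roots are $\gamma=y_i-y_j$ for nonzero integers $i<j$, with $i\ne-j$ in type D. The reflection $t_\gamma=t_{ij}=t_{ji}$ exchanges $i$ with $j$ and $-i$ with $-j$. Let $\alpha_i$ be the root of $s_i$. We use these standard facts [BB].

- We have $\ell(wt_\gamma)<\ell(w)$ if and only if $w_i>w_j$. Such a $\gamma$ is an *inversion* of $w$.
- If $u=s_{i_1}\cdots s_{i_l}$ is reduced, its inversions are the $l$ distinct roots $\gamma_j=s_{i_l}\cdots s_{i_{j+1}}\alpha_{i_j}$. Deleting the $j$th letter gives $ut_{\gamma_j}$.
- For $0<i<j$, we have $\ell(wt_{ij})=\ell(w)+1$ if and only if $w_i<w_j$ and no $i<h<j$ satisfies $w_i<w_h<w_j$.

An index $i$ is a *descent* of $w$ if $\ell(ws_i)<\ell(w)$. For $k\ge0$ let $I_k=\{0,\dots,k-1\}$, except that $I_1=\emptyset$ in type D.

Call $w$ *increasing up to $k$* if it has no descent in $I_k$. This means $0<w_1<\dots<w_k$ in type C and $|w_1|<w_2<\dots<w_k$ in type D. If also $w_{k+1}<w_{k+2}<\cdots$, then $w$ is *$k$-Grassmannian*.

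### 2.2. Schubert polynomials

The nilCoxeter algebra of $W_n$ has generators $\tau_0,\dots,\tau_{n-1}$, subject to $\tau_i^2=0$ and the braid relations. It has a basis $\{\tau_w\}$, and $\langle\,\cdot\,,w\rangle$ denotes the coefficient of $\tau_w$. Put
$$A_i(t)=(1+t\tau_{n-1})\cdots(1+t\tau_i)\quad(1\le i<n),\qquad A_n(t)=1,$$
$$M(t)=\begin{cases}A_1(t)(1+2t\tau_0)A_1(-t)^{-1}&\text{in type C},\\ A_2(t)(1+t\tau_1)(1+t\tau_0)A_2(-t)^{-1}&\text{in type D}.\end{cases}$$
For an alphabet $V$ write $A_i(V)=\prod_{t\in V}A_i(t)$ and $M(V)=\prod_{t\in V}M(t)$. With $X=(x_1,x_2,\dots)$, define
$$\mathbf S=A_{n-1}(z_{n-1})^{-1}\cdots A_1(z_1)^{-1}\,M(X)\,A_1(y_1)\cdots A_{n-1}(y_{n-1}).\tag{1}$$
Then $\mathfrak S_w=\langle\mathbf S,w\rangle$ is the double Schubert polynomial $\mathfrak C_w$ or $\mathfrak D_w$ of [BH, IMN], as defined in [T3]. It is homogeneous of degree $\ell(w)$ and independent of $n$. The type B polynomials differ from those of type C only by powers of $2$.

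We quote the relations
$$A_i(s)A_i(t)=A_i(t)A_i(s),\qquad M(s)M(t)=M(t)M(s)\tag{2}$$
from [FS, Lemma 2.1], [FK, Prop. 4.2] and, for type D, [La].

For an ordinary permutation $u$, the Stanley symmetric function and its Schur coefficients are defined by
$$G_u(V)=\langle A_1(V),u\rangle=\sum_\lambda a^u_\lambda\,s_\lambda(V).$$
As usual, $s_\lambda(0/V)=(-1)^{|\lambda|}s_{\lambda'}(V)$.

### 2.3. Theta and eta polynomials

Let $w\in W_n$ be $k$-Grassmannian, with $n>k$. Put $N=n-k$ and $v_j=w_{k+j}$ for $1\le j\le N$. The *shape* $\lambda$ of $w$ is given by
$$\lambda_j=\begin{cases}k+|v_j|&v_j<0,\text{ type C},\\ k+|v_j|-1&v_j<0,\text{ type D},\\ \#\{1\le a\le k:|w_a|>v_j\}&v_j>0.\end{cases}$$
Shapes label the $k$-Grassmannian elements $w=w_\lambda$ by $k$-strict partitions. In type D the partitions are typed: if some part equals $k>0$, the type records the sign of $w_1$. We use this only as a labelling.

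Put
$$Q(t)=\prod_i\frac{1+x_it}{1-x_it},\qquad c(t)=Q(t)\prod_{a=1}^k(1+y_at),$$
$$c^{(j)}(t)=\begin{cases}c(t)\prod_{0<b<|v_j|}(1-z_bt)&v_j<0,\\ c(t)\prod_{0<b\le v_j}(1+z_bt)^{-1}&v_j>0.\end{cases}$$
Call row $j$ *special* if we are in type D and $v_j\le1$. Define a series $g_j(t)=\sum_r g_{j,r}t^r$ and a correction $\varepsilon_j$ as follows.

| Row $j$ | $g_j(t)$ | $\varepsilon_j$ |
|---|---|---|
| not special | $c^{(j)}(t)$ | $0$ |
| special, $v_j<0$ | $\frac12c^{(j)}(t)$ | $\frac12y_1\cdots y_k\prod_{0<b<-v_j}(-z_b)$ |
| special, $v_j=1$ | $\frac12(1-z_1t)\,c^{(j)}(t)$ | $-\frac12y_1\cdots y_k$ |

The raising operator $R_{ij}$ adds $1$ to entry $i$ of a sequence and subtracts $1$ from entry $j$. Let $\mathcal C=\{(i,j):i<j,\ v_i+v_j<0\}$. Expand
$$R^\lambda=\prod_{i<j\le N}(1-R_{ij})\prod_{(i,j)\in\mathcal C}(1+R_{ij})^{-1}$$
as a power series. Define $T_w$ by replacing each monomial $R$ with
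$$\prod_{j\text{ occurs in }R}g_{j,(R\lambda)_j}\ \prod_{j\text{ does not occur in }R}\bigl(g_{j,\lambda_j}+(-1)^j\varepsilon_j\bigr),\tag{3}$$
where "occurs" means occurs as a subscript. Since $g_{j,r}=0$ for $r<0$, the sum is finite. It is homogeneous of degree $|\lambda|$.

Rows with $\lambda_j=0$ have no effect, so $T_w$ is independent of $n$. Indeed, if such a row occurs in $R$, the last row occurring in $R$ receives a negative index. Otherwise the row contributes $1$. A special row with $\lambda_j=0$ requires $k=0$ and $v_j=\pm1$; it contributes $\frac12+\frac12$, because $w$ has an even number of negative entries.

In type C, $T_w$ is by definition the double theta polynomial $\Theta_\lambda$ of [T3, §3.4].

In type D it is the double eta polynomial $H_\lambda=2^{-\ell_k(\lambda)}R^\lambda\star\widehat c^{\,\beta}_\lambda$ of [T2; T3, §4.5]. Here is the comparison, in the notation of those papers.

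- The $\ell_k(\lambda)$ rows with $\lambda_j>k$ are those with $v_j\le-2$. Each absorbs one factor $\frac12$, and the correction in $\widehat c$ is $2(-1)^j\varepsilon_j$. This correction is present when $j\notin\operatorname{supp}_m(R)$ and $(R\lambda)_j=\lambda_j$, that is, when $j$ does not occur in $R$.
- For $k>0$, a row with $v_j=\pm1$ is the distinguished row $m=\ell_k(\lambda)+1$. There $g_m=c^{(m)}-\frac12c$, so $g_{m,r}=a_r^{\beta_m}$. By parity, $(-1)^m\varepsilon_m=\frac12\operatorname{sgn}(w_1)\,y_1\cdots y_k$. The corrected factor is therefore $b_k^{\beta_m}$ in type 1 and $\widetilde b_k^{\beta_m}$ in type 2.

Write $T_\lambda(X;y_1,\dots,y_k)$ for $T_{w_\lambda}$ at $Z=0$. This is the single theta or eta polynomial.

### 2.4. The theorems

Let $w$ be increasing up to $k$. Its *$k$-transition tree* [T1] has root $w$ and is defined recursively. A $k$-Grassmannian element has no children. Otherwise, let $r>k$ be the last descent of $w$, let $s>r$ be maximal with $w_s<w_r$, and put $\hat w=wt_{rs}$. The children of $w$ are the elements of
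$$\Phi(w)=\{\hat wt_{ir}: i<r,\ \ell(\hat wt_{ir})=\ell(w)\}.$$
Here $i$ is a nonzero integer of either sign, with $i\ne-r$ in type D. Let $e^w_\lambda$ be the number of leaves labelled $w_\lambda$. In type D this number is called $d^w_\lambda$ in [T1, T3].

**Theorem A (splitting).** *Suppose that $0\le a_1<\dots<a_p$ include all descents of $w\in W$, and that $0=b_1<\dots<b_q$ include all descents of $w^{-1}$. With $a_0=b_0=0$, put*
$$Y_i=\{y_j:a_{i-1}<j\le a_i\},\qquad Z_i=\{z_j:b_{i-1}<j\le b_i\}.$$
*Then, taking $k=a_1$,*
$$\mathfrak S_w=\sum_{\underline\lambda}f^w_{\underline\lambda}\;s_{\lambda^1}(0/Z_q)\cdots s_{\lambda^{q-1}}(0/Z_2)\;T_{\lambda^q}(X;Y_1)\;s_{\lambda^{q+1}}(Y_2)\cdots s_{\lambda^{p+q-1}}(Y_p).$$
*The sum is over sequences of partitions with $\lambda^q$ $k$-strict (and typed, in type D), and*
$$f^w_{\underline\lambda}=\sum e^{u^q}_{\lambda^q}\prod_{j\ne q}a^{u^j}_{\lambda^j}.$$
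*This last sum is over reduced factorizations $w=u^1\cdots u^{p+q-1}$ such that $u^j\in S_\infty$ for $j\ne q$, $u^j$ fixes $1,\dots,b_{q-j}$ for $j<q$, and $u^j$ fixes $1,\dots,a_{j-q}$ for $j>q$. All the coefficients $e$ and $a$ are nonnegative integers.*

**Theorem B (double Giambelli).** *For every $k\ge0$ and every $k$-Grassmannian $w$, we have $\mathfrak S_w=T_w$.*

## 3. Interpolation

By (2) and $M(t)M(-t)=1$, the polynomial $\log M(t)$ is odd in $t$ and has commuting coefficients. Hence the coefficients of $M(X)$ are polynomials in the odd power sums $\mathsf p_m$ of $X$. So $\mathfrak S_w$, like $T_w$, lies in
$$\Lambda=\mathbb Q[\mathsf p_1,\mathsf p_3,\dots][Y,Z].$$

Let $u\in W_n$ act on this ring by sending $y_i$ to $y_{u_i}$, while fixing every $z_i$ and every $2\mathsf p_m+y_1^m+\dots+y_n^m$ with $m$ odd. This defines an action of $W$. The reflection $s_0$ adjoins $y_1$ to $X$ in type C, and adjoins $y_1,y_2$ in type D. Taking logarithms shows that
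$$Q(t)\prod_{i=1}^n(1+y_it)\quad\text{is fixed by }W_n.\tag{4}$$
The operators $\partial_if=(f-s_if)/\alpha_i$ preserve $\Lambda$ and lower degree by one.

**Lemma 1.** *We have $s_i\mathbf S=\mathbf S(1-\alpha_i\tau_i)$. Thus $\partial_i\mathfrak S_w=\mathfrak S_{ws_i}$ if $i$ is a descent of $w$, and $\partial_i\mathfrak S_w=0$ otherwise.*

*Proof.* Let $i\ge1$. The element $\tau_i$ commutes with $A_j$ for $j\ge i+2$, and
$$A_i(y_i)A_{i+1}(y_{i+1})(1+y_{i+1}\tau_i)=A_i(y_i)A_i(y_{i+1}).$$
By (2), $\mathbf S(1+y_{i+1}\tau_i)$ is therefore fixed by $s_i$, which is the claim.

For $i=0$ in type C, use $M(y_1)A_1(-y_1)=A_1(y_1)(1+2y_1\tau_0)$.

For $i=0$ in type D, put $A_0(t)=A_2(t)(1+t\tau_0)$. These elements commute with each other, by (2) and the symmetry $\tau_0\leftrightarrow\tau_1$. Since $M(t)=A_1(t)A_0(-t)^{-1}=A_0(t)A_1(-t)^{-1}$, we get
$$\begin{aligned}M(y_1)M(y_2)A_1(-y_2)A_2(-y_1)&=A_1(y_1)A_0(y_2)A_0(-y_1)^{-1}A_2(-y_1)\\&=A_1(y_1)A_2(y_2)\bigl(1+(y_1+y_2)\tau_0\bigr).\end{aligned}$$
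In both types the last factor is $1-\alpha_0\tau_0$, and it commutes with the remaining $A_j$. ∎

For $f\in\Lambda$ and $u\in W$, define the *value* $f|_u\in\mathbb Q[Z]$ by setting $X=0$ and $y_i=z_i$ in $uf$. Thus $y_i|_u=z_{u_i}$ and $(s_if)|_u=f|_{us_i}$. Let $\pi_u=\prod\gamma|_u$, the product over the inversions $\gamma$ of $u$. It is nonzero and has degree $\ell(u)$.

**Lemma 2.**

*(a) If $\ell(u)\le\ell(w)$, then $\mathfrak S_w|_u$ equals $\pi_w$ for $u=w$, and is zero otherwise.*

*(b) If $\ell(u)=\ell(w)+1$, then $\mathfrak S_w|_u$ equals $\pi_u/(\gamma|_u)$ when $u=wt_\gamma$ for a positive root $\gamma$, and is zero otherwise.*

*Proof.* At the identity the product (1) telescopes, so $\mathbf S|_1=1$. Apply Lemma 1 along a reduced word $u=s_{i_1}\cdots s_{i_l}$. Since $u\gamma_j=-s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, this gives
$$\mathbf S|_u=(1+\gamma_1|_u\,\tau_{i_1})\cdots(1+\gamma_l|_u\,\tau_{i_l}).$$
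Now read off the terms of length at least $l-1$. ∎

**Lemma 3.** *If $f\in\Lambda$ is homogeneous of degree $d$ and $f|_u=0$ whenever $\ell(u)\le d$, then $f=0$.*

*Proof.* Use induction on $d$, the case $d<0$ being trivial. For $\ell(u)\le d-1$ we have
$$(\partial_if)|_u=\frac{f|_u-f|_{us_i}}{\alpha_i|_u}=0.$$
Hence $\partial_if=0$ for all $i$, and $f$ is $W$-invariant.

Since $f$ is symmetric in all the $y_i$ and involves only finitely many of them, it involves none. Invariance under $s_0$ now gives $f(y_1,X)=f(X)$; in type D, set $y_2=0$ to see this. Iterating, $f(x_1,\dots,x_m)=f(0)$ for all $m$. Thus $f\in\mathbb Q[Z]$, and $f=f|_1=0$. ∎

## 4. Proof of the Giambelli formula

Keep the notation of §2.3. Put $\delta=\frac12$ in type C and $\delta=1$ in type D. For a nonzero integer $b$, let $b^\circ=b-\delta\operatorname{sgn}b$.

Write $b\preceq b'$ if $b=b'$ or $b^\circ<(b')^\circ$. This is the usual order, except that $1$ and $-1$ are incomparable in type D.

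With $m_j=\#\{i<j:(i,j)\notin\mathcal C\}$, we have
$$\lambda_j=k+1-\delta-v_j^\circ+m_j.\tag{5}$$
For $v_j<0$ this is the definition of $\lambda_j$, since $m_j=0$. For $v_j>0$ it says $v_j-1=(k-\lambda_j)+m_j$, and both sides count the entries of $w$ of absolute value less than $v_j$.

Define
$$\phi_j(\xi)=\prod_{\substack{b\in\{\pm1,\dots,\pm n\}\\ b\not\preceq v_j}}(\xi+z_b)\ \times\begin{cases}1/(2\xi)&\text{if row $j$ is special},\\1&\text{otherwise}.\end{cases}$$

**Proposition 4.** *Let $u\in W_n$ and $U=\{u_{k+1},\dots,u_n\}$. Then*
$$T_w|_u=\sum_\sigma\frac{\prod_j\phi_j(-z_{\sigma_j})}{\prod_{i<j}(z_{\sigma_j}-z_{\sigma_i})\prod_{(i,j)\in\mathcal C}(-z_{\sigma_j}-z_{\sigma_i})},\tag{6}$$
*summed over the orderings $(\sigma_1,\dots,\sigma_N)$ of $U$ with $\sigma_j\preceq v_j$ for all $j$.*

*Proof.* Throughout, all elements of $\Lambda$ are evaluated at $u$. We may take the $z_b$ to be complex numbers with $\pm z_1,\dots,\pm z_n$ distinct.

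*Step 1: one row.* Put $P(\xi)=\prod_{b\in U}(\xi+z_b)$. By (4),
$$E(\xi):=\xi^kc(1/\xi)=\frac{(\xi+z_1)\cdots(\xi+z_n)}{P(\xi)}.$$
Substituting this into the definition of $g_j$ and using (5) gives
$$F_j(\xi):=\xi^{\lambda_j-1}g_j(1/\xi)=\xi^{m_j}\,\frac{\phi_j(\xi)}{P(\xi)}.\tag{7}$$
For a special row, $m_j=0$ and $F_j$ equals
$$\frac{E(\xi)}{2\xi}\prod_{0<b<|v_j|}(\xi-z_b)\quad(v_j<0),\qquad\text{or}\qquad\frac{E(\xi)}{2\xi}\cdot\frac{\xi-z_1}{\xi+z_1}\quad(v_j=1).$$
In type D the element $u$ has an even number of negative entries, so $E(0)=z_{u_1}\cdots z_{u_k}$. This is the value of $y_1\cdots y_k$. Hence, for every row in either type,
$$\operatorname{Res}_{\xi=0}F_j(\xi)=\varepsilon_j.\tag{8}$$

*Step 2: an integral for $T_w$.* Choose radii $\max_b|z_b|<\rho_1<\dots<\rho_N$, and let $\xi_j$ run over the circle $|\xi_j|=\rho_j$. Then
$$g_{j,\lambda_j+r}=\frac1{2\pi\mathrm i}\oint\xi_j^{\,r}F_j(\xi_j)\,d\xi_j,$$
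so $R_{ij}$ acts as multiplication of the integrand by $\xi_i/\xi_j$. The factor of $R^\lambda$ indexed by $i<j$ becomes
$$\kappa_{ij}=\frac{\xi_j-\xi_i}{\xi_j+\xi_i}\quad\text{if }(i,j)\in\mathcal C,\qquad\kappa_{ij}=\frac{\xi_j-\xi_i}{\xi_j}\quad\text{otherwise}.$$
Its expansion in $\xi_i/\xi_j$ converges uniformly on these circles.

Expand (3) according to the set $K$ of rows in which the correction term is chosen. This gives
$$T_w|_u=\sum_{K\subseteq\{1,\dots,N\}}\ \prod_{j\in K}(-1)^j\varepsilon_j\ \oint\prod_{\substack{i<j\\ i,j\notin K}}\kappa_{ij}\ \prod_{j\notin K}F_j(\xi_j)\frac{d\xi_j}{2\pi\mathrm i}.\tag{9}$$
In type C only $K=\emptyset$ contributes.

*Step 3: residues.* We process the rows in the order $1,2,\dots,N$. We claim that after $j$ rows:

- only the sets $K\subseteq\{j+1,\dots,N\}$ remain in (9);
- the first $j$ integrals have become a sum of residues at simple poles $\xi_i=-z_{\sigma_i}$, over distinct $\sigma_1,\dots,\sigma_j\in U$ with $\sigma_i\preceq v_i$.

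Assume this for $j-1$. Fix $\sigma_1,\dots,\sigma_{j-1}$ and $K\subseteq\{j+1,\dots,N\}$, and integrate the $K$-term over $\xi=\xi_j$.

The factors $\kappa_{jl}$ with $l>j$ are holomorphic for $|\xi|\le\rho_j$ and equal $1$ at $\xi=0$. By (7), the other factors containing $\xi$ have product
$$F_j(\xi)\prod_{i<j}\kappa_{ij}=\frac{\phi_j(\xi)}{\prod_{b\in U\setminus\{\sigma_1,\dots,\sigma_{j-1}\}}(\xi+z_b)\ \prod_{i:(i,j)\in\mathcal C}(\xi+z_{-\sigma_i})}.\tag{10}$$
The linear factors in this denominator are distinct, since $U$ contains no two opposite elements. There are three kinds of possible poles.

1. **The points $-z_{-\sigma_i}$ with $(i,j)\in\mathcal C$.** These are not poles. Indeed $-\sigma_i\ge-v_i>v_j$, so $\xi+z_{-\sigma_i}$ is a factor of $\phi_j$.
2. **The origin, if row $j$ is special.** Then $(i,j)\in\mathcal C$ for all $i<j$, so each $\kappa_{ij}$ equals $-1$ at $\xi=0$. By (8), the residue is $(-1)^{j-1}\varepsilon_j$. This contribution cancels the term indexed by $K\cup\{j\}$. If row $j$ is not special, that term is already zero.
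3. **The points $-z_{\sigma_j}$ with $\sigma_j\in U\setminus\{\sigma_1,\dots,\sigma_{j-1}\}$.** Such a point contributes only if $\sigma_j\preceq v_j$, since otherwise $\phi_j$ vanishes there.

This proves the claim. After $N$ rows only $K=\emptyset$ remains, and the product of the residues of (10) is the summand in (6). ∎

**Proof of Theorem B.** By Lemmas 2(a) and 3, it suffices to prove:

(i) $T_w|_w=\pi_w$, which also shows that $T_w$ has degree $|\lambda|=\ell(w)$;

(ii) if $T_w|_u\ne0$ and $u\ne w$, then $\ell(u)>\ell(w)$.

*Proof of (i).* For $u=w$, the only ordering in (6) is $\sigma=v$. The factor $\phi_j(-z_{v_j})$ is the product of $z_b-z_{v_j}$ over $b>v_j$, with $b=-v_j$ omitted in type D. The denominator of (6) removes from this product exactly the factors with $b=\pm v_l$ and $l>j$.

Write $b=w_i$ and $m=k+j$. What remains is the product of $z_{w_i}-z_{w_m}$ over the inversions $y_i-y_m$ of $w$ with $-m\le i<m$ and $m>k$.

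Every positive root is uniquely of the form $y_i-y_m$ with $-m\le i<m$. No inversion has $m\le k$, because $w$ is increasing up to $k$. So the product is $\pi_w$.

*Proof of (ii).* Take $n$ large enough that $u\in W_n$. The numbers $|v_j^\circ|$ are distinct, so for $i<j$ the sum $v_i^\circ+v_j^\circ$ is nonzero and has the sign of $v_i+v_j$. By (i) and (5),
$$\ell(w)=N(k+1-\delta)+L(v^\circ),\qquad L(\mu):=-\sum_j\mu_j+\#\{i<j:\mu_i+\mu_j\ge0\}.\tag{11}$$

Let $u'$ be the shortest element of the coset $u\,\langle s_i: i\in I_k\text{ or }k<i<n\rangle$. It is $k$-Grassmannian and has the same set $U$ as $u$. Put $\nu_j=(u'_{k+j})^\circ$, so that (11) holds for $u'$ with $\nu$ in place of $v^\circ$.

Since $T_w|_u\ne0$, some ordering $\sigma$ of $U$ has $\sigma_j\preceq v_j$ for all $j$. Then $\sigma_1^\circ,\dots,\sigma_j^\circ\le v_j^\circ$, so $\nu_j\le v_j^\circ$ for all $j$.

Suppose $\nu=v^\circ$. Comparing sums gives $\sigma_j^\circ=v_j^\circ$ for all $j$, so $\sigma=v$ by the definition of $\preceq$. A $k$-Grassmannian element of $W_n$ is determined by its last $N$ entries. Hence $u'=w$, and $\ell(u)>\ell(w)$ because $u\ne u'$.

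Otherwise, pass from $v^\circ$ to $\nu$ in unit steps, lowering the first entry to its target, then the second, and so on. The entries remain distinct throughout, and their pairwise sums are integers.

A step that lowers $\mu_j$ changes $L$ by
$$1-\#\{i\ne j:\mu_i=-\mu_j\}\ \ge\ 0.$$
At the first step the change is $1$. Hence $\ell(u)\ge\ell(u')>\ell(w)$. ∎

## 5. Transition trees

Let $\mathfrak S_w^{(k)}$ denote $\mathfrak S_w$ with $Z=0$ and $y_i=0$ for $i>k$.

**Proposition 5.** *If $w$ is increasing up to $k$, then so is every vertex of its $k$-transition tree. The tree is finite, and*
$$\mathfrak S^{(k)}_w=\sum_\lambda e^w_\lambda\,T_\lambda(X;y_1,\dots,y_k).$$

*Proof.* A simple reflection changes the absolute value of an integer by at most one. Therefore
$$|u_r|\le r+\ell(u)\qquad(u\in W,\ r\ge1).\tag{12}$$
For any $w\in W$ and $r\ge1$ we claim the Monk rule
$$(y_r-z_{w_r})\,\mathfrak S_w=\sum_{i:\ \ell(wt_{ir})=\ell(w)+1}\operatorname{sgn}(i-r)\,\mathfrak S_{wt_{ir}}.\tag{13}$$
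The sum is finite by (12). By Lemma 3, it suffices to compare values at elements $u$ with $\ell(u)\le\ell(w)+1$.

The factor $y_r-z_{w_r}$ vanishes at $u$ when $u_r=w_r$. So by Lemma 2, both sides vanish unless $u=wt_{ir}$ is one of the elements in the sum. At such a $u$ this factor has value $(y_r-y_i)|_u$, and both sides equal $\operatorname{sgn}(i-r)\,\pi_u$. This proves (13).

Now let $w$ be increasing up to $k$ but not $k$-Grassmannian, and take $r,s,\hat w$ as in §2.4. We have $\hat w_{r+1}<\hat w_{r+2}<\cdots$, and $\hat w_s$ is the first of these entries to exceed $\hat w_r$. So in (13) for $\hat w$, the only index $i>r$ is $i=s$. Thus
$$\mathfrak S_w=(y_r-z_{w_s})\,\mathfrak S_{\hat w}+\sum_{w'\in\Phi(w)}\mathfrak S_{w'}.\tag{14}$$

Let $j\in I_k$ or $j>r$. Then $s_j$ fixes $y_r$, and $j$ is a descent of neither $w$ nor $\hat w$. Applying $\partial_j$ to (14) gives $\sum\mathfrak S_{w's_j}=0$, summed over the children $w'$ with a descent at $j$. By Lemma 2(a) these polynomials are linearly independent, so there are no such children. Hence every child is increasing up to $k$ and has last descent at most $r$.

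A child $w'=\hat wt_{ir}$ also satisfies $w'_r=\hat w_i<\hat w_r<w_r$. So along a branch of the tree the last descent $r$ weakly decreases, and while it is constant the $r$th entry strictly decreases. All vertices have the same length, so (12) shows that every branch is finite. Each vertex has finitely many children, so the tree is finite.

Finally, set $Z=0$ and $y_i=0$ for $i>k$. This kills the first term on the right of (14). Iterate, and apply Theorem B at the $k$-Grassmannian leaves. ∎

## 6. Proof of the splitting formulas

Take $n>\max(a_p,b_q)$ with $w\in W_n$. If $m$ is not a descent of $w$, right multiplication by $1+t\tau_m$ does not change the coefficient of $\tau_w$. In computing $\mathfrak S_w$, we may therefore delete from (1) the factors $A_j(y_j)$ with $j>a_p$.

For $y_j\in Y_i$ we have
$$A_{a_{i-1}+1}(y_j)=A_j(y_j)\,(1+y_j\tau_{j-1})\cdots(1+y_j\tau_{a_{i-1}+1}).$$
The extra factors involve no descent of $w$. They commute with every $A_l$ for $l>j$, so they can be moved to the far right and deleted. Thus we may replace $A_j(y_j)$ by $A_{a_{i-1}+1}(y_j)$.

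The same argument applies on the left, using the descents of $w^{-1}$. We obtain
$$\mathfrak S_w=\bigl\langle A_{b_{q-1}+1}(Z_q)^{-1}\cdots A_{b_1+1}(Z_2)^{-1}\ \mathbf J\ A_{a_1+1}(Y_2)\cdots A_{a_{p-1}+1}(Y_p),\ w\bigr\rangle,\tag{15}$$
where $\mathbf J=A_1(Z_1)^{-1}M(X)A_1(Y_1)$. So far we have not used $b_1=0$. For general $b_1$, (15) is the splitting into double mixed Stanley functions of [T3, §§3.5, 4.6].

Expand (15) as a sum over reduced factorizations $w=u^1\cdots u^{p+q-1}$, with one factor for each block.

*The outer blocks.* The coefficient $\langle A_{a+1}(V)^{\pm1},u\rangle$ vanishes unless $u\in S_\infty$ fixes $1,\dots,a$. In that case it equals $\langle A_1(V)^{\pm1},u\rangle$. So exactly the factorizations in Theorem A occur.

By (2), $\log A_1(V)$ is linear in the power sums of $V$, so inverting $A_1(V)$ negates every power sum. That substitution sends $s_\lambda(V)$ to $s_\lambda(0/V)$. Hence
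$$\langle A_1(V),u\rangle=\sum_\lambda a^u_\lambda s_\lambda(V),\qquad\langle A_1(V)^{-1},u\rangle=\sum_\lambda a^u_\lambda s_\lambda(0/V).$$

*The middle block.* Here $Z_1=\emptyset$ and $k=a_1$. Every descent of the right factor $u^q\cdots u^{p+q-1}$ is a descent of $w$, and this right factor has the same first $k$ entries as $u^q$. So $u^q$ is increasing up to $k$. The replacement argument above and Proposition 5 now give
$$\langle\mathbf J,u^q\rangle=\mathfrak S^{(k)}_{u^q}=\sum_\lambda e^{u^q}_\lambda\,T_\lambda(X;Y_1).$$
Multiplying these expansions gives the formula of Theorem A.

*Positivity.* The numbers $e^u_\lambda$ count leaves. That the $a^u_\lambda$ are nonnegative integers is classical [LS, EG], and it also follows from Proposition 5 in type C.

Indeed, take $k\ge\ell(u)$ and let $1_k\times u=(1,\dots,k,k+u_1,k+u_2,\dots)$. At $X=0$, the polynomial $\mathfrak S^{(k)}_{1_k\times u}$ becomes $G_u(y_1,\dots,y_k)$. For $|\lambda|\le k$ we have $\mathcal C=\emptyset$, so $T_\lambda(0;y_1,\dots,y_k)=s_{\lambda'}(y_1,\dots,y_k)$ by the dual Jacobi–Trudi identity. Hence $a^u_{\lambda'}=e^{1_k\times u}_\lambda$. This completes the proof of Theorem A. ∎
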